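\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\calclayout

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}

\title{Log canonical rings of free arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be the complement of an essential arrangement of hyperplanes in
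projective space. We prove that the log canonical ring of $U$ is Koszul
whenever the arrangement is free, in any characteristic. This extends
the theorem of Keel and Tevelev on $\overline M_{0,n}$ to all reflection
arrangements. In characteristic zero, the conclusion also holds for
every arrangement of planes in $\mP^3$.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns the equations of log canonical models of hyperplane
complements. Let $L$ be a vector space of dimension $r\ge 2$ over an
algebraically closed field $k$. By an {\it arrangement}, we mean a finite
family $(\ell_j)_{j\in E}$ of nonzero, pairwise non--proportional linear
forms that span $V=L^*$. The complement $U\subset\mP(L)$ of the
corresponding hyperplanes has a wonderful compactification $W$, with
normal crossing boundary $D$ \cite{DP95}. Its {\it log canonical ring} is
$$
R=\bigoplus_{m\ge 0}H^0(W,\cL^m),\qquad \cL=\omega_W(D).
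$$
The variety $\operatorname{Proj}R$ is Kapranov's visible contour
\cite{Ka93,HKT06}.

\smallskip

The arrangement is {\it free} if the polynomial vector fields on $L$
that are tangent to all its hyperplanes form a free module over
$\Sym V$. Examples are the arrangements of all finite complex reflection
groups, by a theorem of Terao, and all supersolvable arrangements; see
\cite{OT92}. Free arrangements belong to the class of {\it totally
formal} ones, whose definition is recalled in Section 2.

\begin{theorem}\label{koszul}
The log canonical ring $R$ is Koszul in each of the following cases.
\begin{enumerate}
\item The arrangement is free or, more generally, totally formal, and
$k$ has arbitrary characteristic.
\item $\dim U\le 3$ and $k$ has characteristic zero.
\end{enumerate}
In particular, the homogeneous ideal of the log canonical model is then
generated by quadrics.
\end{theorem}

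For the reflection arrangements of type $A$, the log canonical model is
$\overline M_{0,n}$ and the result is due to Keel and Tevelev
\cite{KT09}. Theorem \ref{koszul} covers all the other types, as well as
the arrangement of all rational hyperplanes over a finite field. For an
arbitrary arrangement, Eur, Fink and Larson proved that $R$ is
Cohen--Macaulay and generated in degree one \cite{EFL25}. Thus $R$ is a
quotient of the base ring of the underlying matroid. Herzog and Hibi
asked whether base rings are Koszul \cite{HH02}; it is now known that
they need not have quadratic Gr\"obner bases \cite{BC26,DF26}.

\smallskip

We work with the tautological bundles $\cS$ and $\cQ$ of \cite{BEST23}.
Vanishing theorems for bundles built from either of them were obtained
in \cite{BF22,Eu23,Li25}, and Liu \cite{Li25} reduced the quadratic
presentation of base rings to a further vanishing problem for
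tautological bundles. The Koszul property requires control of products
that involve both $\cS^\vee$ and $\cQ$. Our main observation is that,
for a free arrangement, $\cS^\vee$ can be built in the derived category
of $W$ from the same line bundles as $\cQ$, with the same bound on their
homological degrees.

Section 1 states a cohomological criterion for the Koszul property
(Theorem \ref{criterion}). Section 2 constructs resolutions of the
tautological bundles. The criterion is proved in Section 3, and applied
to $W$ in Section 4.

\smallskip

We do not decide whether $R$ is Koszul for every arrangement. One of the
two hypotheses of our criterion always holds; what remains to be proved
is described at the end of Section 4.

\section{A criterion for the Koszul property}

Let $R$ be a commutative graded $k$--algebra with $R_0=k$. For a graded
$R$--module $M$, let $t_i(M)$ be the supremum of the degrees in which
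$\Tor_i^R(M,k)$ is nonzero. Then $R$ is {\it Koszul} if $t_i(k)\le i$
for all $i$. An exact sequence $0\to M'\to M\to M''\to 0$ gives
$$
t_i(M)\le\max(t_i(M'),t_i(M'')),\qquad
t_i(M'')\le\max(t_i(M),t_{i-1}(M')).\leqno(1)
$$

Let $Y$ be an integral projective variety and $E$ a finite set. Consider
an exact sequence of vector bundles on $Y$,
$$
0\to\cS\to\cO_Y^E\to\cQ\to 0,
$$
where $\cS$ has rank $r$ and $\cQ$ has rank $c$. Put
$\cL=\Lambda^c\cQ\cong\Lambda^r\cS^\vee$. Then
$$
\Lambda^j\cS\otimes\cL\cong\Lambda^{r-j}\cS^\vee,\qquad
\Lambda^j\cQ^\vee\otimes\cL\cong\Lambda^{c-j}\cQ.\leqno(2)
$$
We identify $\cO_Y^E$ with its dual, and we set for $q\ge1$:
$$
\cK_q=\ker(\Lambda^q\cO_Y^E\to\Lambda^q\cQ),\qquad
\cK'_q=\ker(\Lambda^q\cO_Y^E\to\Lambda^q\cS^\vee).
$$
Write $\Gamma^l$ for the $l$--th divided power. In every characteristic,
there is a standard exact sequence
$$
0\to\Gamma^q\cS\to\cdots\to\Gamma^2\cS\otimes\Lambda^{q-2}k^E\to
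\cS\otimes\Lambda^{q-1}k^E\to\cK_q\to0,\leqno(3)
$$
and likewise for $\cK'_q$, with $\cQ^\vee$ in place of $\cS$.

By an {\it $\cS^\vee$--product}, we mean a bundle
$\Lambda^{p_1}\cS^\vee\otimes\cdots\otimes\Lambda^{p_a}\cS^\vee$, where
$a\ge0$. For example, $\cL^m$ is an $\cS^\vee$--product for all $m\ge0$.

\begin{theorem}\label{criterion}
Assume that, for every $\cS^\vee$--product $\cG$ and every $q\ge1$,
\begin{enumerate}
\item[(a)] $H^1(Y,\cG\otimes\cK'_q)=0$, and
\item[(b)] $H^1(Y,\cG\otimes\cK_q\otimes\cL)=0$.
\end{enumerate}
Then the algebra $R=\bigoplus_{m\ge0}H^0(Y,\cL^m)$ is Koszul.
\end{theorem}

\section{Resolutions of tautological bundles}

We return to an arrangement. Put $n=|E|$ and $c=n-r$, and embed $L$ in
$k^E$ by the forms $\ell_j$. We write $x_j$ for the $j$--th coordinate
viewed as a function on $k^E$ or on $L$, and $\ell_j$ for the
corresponding vector of $V$. For $I\subseteq E$, let $V_I$ be the span
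of the $\ell_j$ with $j\in I$, and let $\rk I=\dim V_I$. A {\it flat} is
a subset $F\subseteq E$ containing every $j$ such that $\ell_j\in V_F$.

Let $X$ be the permutohedral variety, a nonsingular projective toric
variety with torus $T=(k^*)^E/k^*$. It is covered by affine spaces, one
for each ordering $(j_1,\ldots,j_n)$ of $E$, with coordinates
$$
x_{j_1}/x_{j_2},~\ldots,~x_{j_{n-1}}/x_{j_n}.
$$
We call them the {\it charts}. Following \cite{BEST23}, let
$\cS\subseteq\cO_X^E$ be the subbundle whose fiber at $x\in T$ is
$x^{-1}L$ (local frames are given after Lemma \ref{exact}), and let
$\cQ$ be the quotient.

Let $W\subseteq X$ be the zero scheme of the section of $\cQ$ defined by
$(1,\ldots,1)$. This is the wonderful compactification
(\cite{BEST23}, Theorem 7.10). The properties that we need can be seen
directly. The total space of $\cS$ maps equivariantly to $k^E$, and the
preimage of $(k^*)^E$ is isomorphic to $(k^*)^E\times W$. Hence $W$ is
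nonsingular and irreducible, of codimension $c$. Moreover, the toric
boundary cuts out a reduced normal crossing divisor $D\subset W$, with
complement $U$. By adjunction,
$$
\omega_W(D)\cong\det\cQ|_W,
$$
so that the two meanings of $\cL$ agree on $W$. We use the same letter
for a bundle on $X$ and for its restriction to $W$.

For a nonempty subset $I\subseteq E$, define invertible sheaves of
homogeneous rational functions, of respective degrees $-1$ and $1$, by
$$
\cA_I=\bigcap_{j\in I}\cO_X\,x_j^{-1},\qquad
\cB_I=\bigcap_{j\in I}\cO_X\,x_j.
$$
On a chart, $\cA_I$ is generated by $x_j^{-1}$ for the last $j\in I$,
and $\cB_I$ by $x_j$ for the first $j\in I$. Both decrease as $I$ grows,
and both are trivial if $|I|=1$. The sheaf $\cA_I^{-1}$ is generated by
the global sections $x_j$, $j\in I$, and $\cB_I^{-1}$ by the
$x_j^{-1}$, $j\in I$. The automorphism $x\mapsto x^{-1}$ of $X$
exchanges the two families.

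\smallskip

A {\it diagram} on a finite poset is a covariant functor
$N:I\mapsto N_I$ to finite--dimensional vector spaces. The
indecomposable projective diagram $P_I$ takes the value $k$ at all
$J\ge I$, and $0$ elsewhere. Every diagram has a finite minimal
resolution by direct sums of the $P_I$. We call $N$ a {\it diagram of
subspaces} if all its maps are injective. This holds for projective
diagrams, and for their subdiagrams.

The following lemma is a variant of Klyachko's description of toric
vector bundles \cite{Kl90}.

\begin{lemma}\label{exact}
Let $(\cE_I)$ be one of the following families: the $\cA_I$ or the
$\cB_I$ on $X$, indexed by nonempty subsets; or the $\cA_I$ on $W$,
indexed by nonempty flats. For a diagram of subspaces $N$ on the
indexing poset, put
$$
\Phi(N)=\sum_I N_I\otimes\cE_I,
$$
a sheaf of rational functions with values in $N_E$. Then $\Phi(N)$ is
locally free, $\Phi(P_I)=\cE_I$, and $\Phi$ preserves short exact
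sequences of diagrams of subspaces.
\end{lemma}

\begin{proof}
Fix a chart. We claim that there is a chain
$I_1\subseteq\cdots\subseteq I_n=E$ in the poset such that
$\cE_I=\cE_{I_a}$ on this chart, where $a$ is the least index with
$I\subseteq I_a$.

On $X$, take the initial segments of the ordering for $\cA$, and the
final segments for $\cB$. On $W$, let $I_a$ be the flat spanned by
$j_1,\ldots,j_a$. Given $I$ and $a$ as above, the last element $j_b$ of
$I$ satisfies $b\ge a$, so that $x_{j_a}/x_{j_b}$ is regular. Its
inverse is regular on $W$, since $\ell_{j_b}$ is a combination of
$\ell_{j_1},\ldots,\ell_{j_a}$. Thus $x_{j_a}^{-1}$ generates $\cA_I$.
The same argument applies to $I_a$, and the claim follows.

On the chart, we now have $\Phi(N)=\sum_aN_{I_a}\otimes\cE_{I_a}$. This
sheaf has a functorial filtration with quotients
$(N_{I_a}/N_{I_{a-1}})\otimes\cE_{I_a}$, where $N_{I_0}=0$. All the
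assertions follow.
\end{proof}

We apply this construction three times. First, take $N_I=L\cap k^I$ and
the family $\cB$. The map $v\otimes f\mapsto(v_jf/x_j)_j$ identifies
$\Phi(N)$ with $\cS$. Indeed, choose a basis of $L$ in echelon form for
the ordering of a chart. It gives a frame of $\Phi(N)$ whose image in
$\cO_X^E$ is again in echelon form, with constant pivots.

In the same way, the diagram $L^\perp\cap k^I$ and the family $\cA$ give
$\cQ^\vee$. Hence {\it $\cS$ has a finite left resolution by direct sums
of sheaves $\cB_I$, and $\cQ^\vee$ has one by direct sums of sheaves
$\cA_I$.}

Finally, $\cS^\vee$ is generated by the coordinate functionals
$\ell_j\otimes x_j^{-1}$. For the diagram $V_\bullet:F\mapsto V_F$ on
nonempty flats, this means that
$$
\cS^\vee|_W=\Phi(V_\bullet).\leqno(4)
$$

\smallskip

Let $Y$ be $X$ or $W$. Denote by $\bB(Y)$ the smallest class of objects
of the bounded derived category of $Y$ which is closed under
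isomorphisms, extensions and the shift $[1]$, and which contains $0$ and
all the objects
$$
\cB_{I_1}\otimes\cdots\otimes\cB_{I_s}[s],\qquad s\ge0.
$$
Define $\bB^+(Y)$ similarly, allowing only $s\ge1$. Replacing $\cB$ by
$\cA$ gives classes $\bA(Y)$ and $\bA^+(Y)$. By induction on the number
of extensions, we have for the derived tensor product
$$
\bB(Y)\otimes\bB(Y)\subseteq\bB(Y),\qquad
\bB(Y)\otimes\bB^+(Y)\subseteq\bB^+(Y),
$$
and likewise for $\bA$. Restriction from $X$ to $W$ preserves the four
classes. If a sheaf has a finite left resolution $\cF_\bullet$ such that
every $\cF_i[i]$ lies in one of these classes, then the sheaf lies in
that class.

\begin{lemma}\label{classes}
For all $l,q\ge1$, the following hold on $X$, and hence on $W$.
\begin{enumerate}
\item $\Gamma^l\cS[l]$ and $\cK_q[1]$ lie in $\bB^+$, and
$\Lambda^q\cQ$ lies in $\bB$.
\item $\Lambda^l\cQ^\vee[l]$ and $\cK'_q[1]$ lie in $\bA^+$, and
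$\Lambda^q\cS^\vee$ lies in $\bA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Convert the above resolution of $\cS$ into a simplicial one by the
Dold--Kan correspondence, apply $\Gamma^l$ termwise, and normalize
\cite{DoP61}. Since the resolution splits locally, we obtain a finite
left resolution of $\Gamma^l\cS$. Its terms are direct sums of products
of exactly $l$ sheaves $\cB_I$. Thus $\Gamma^l\cS[l]\in\bB^+$. Now (3)
yields $\cK_q[1]\in\bB^+$, and $\Lambda^q\cQ$ is an extension of
$\cK_q[1]$ by a trivial bundle. The same argument, applied to
$\Gamma^l\cQ^\vee$ and to $\Lambda^l\cQ^\vee$, proves the second
assertion.
\end{proof}

\begin{lemma}\label{vanishing}
For every arrangement, the following hold.
\begin{enumerate}
\item If $\cF\in\bA(W)$, then $H^i(W,\cF)=0$ for $i>0$. If
$\cF\in\bA^+(W)$, this also holds for $i=0$.
\item If $\cF\in\bB(W)$, then $H^i(W,\cF\otimes\cL)=0$ for $i>0$. If
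$\cF\in\bB^+(W)$, this also holds for $i=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that
$$
H^i(X,\cA_{I_1}\otimes\cdots\otimes\cA_{I_s})=0
\quad\text{for } i\ge\max(s,1).\leqno(5)
$$
Since $H^i(X,\cO_X)=0$ for $i>0$, we may assume that $s\ge1$. The
inverse of our line bundle is globally generated. Its polytope $\Pi$ is
the Minkowski sum of the simplices with vertices $e_j$, $j\in I_a$. By
\cite{CLS11}, Theorem 9.2.7, the group in (5) vanishes unless
$i=\dim\Pi$ and the relative interior of $\Pi$ contains a lattice point.
The coordinates of such a point add up to $s$, and they are positive on
$J=I_1\cup\cdots\cup I_s$. Therefore $\dim\Pi<|J|\le s$, which proves
(5). By symmetry, (5) holds for the $\cB_I$ as well.

It follows that objects of $\bA(X)$ and $\bB(X)$ have no cohomology in
positive degrees. Objects of $\bA^+(X)$ and $\bB^+(X)$ have none in
degree zero either.

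The Koszul complex of the section defining $W$ resolves $\cO_W$ by the
bundles $\Lambda^i\cQ^\vee$. So $\cO_W\in\bA(X)$ by Lemma
\ref{classes}. After a twist by $\det\cQ$, the same complex resolves the
sheaf $\cL$ on $W$ by the bundles $\Lambda^{c-i}\cQ$. So this sheaf lies
in $\bB(X)$. The projection formula now gives both assertions for the
generators of our classes on $W$, and the general case follows.
\end{proof}

Our next aim is to compare $\bA$ and $\bB$.

\begin{lemma}\label{exchange}
$\cA_I^{s}\,[\,|I|-1\,]\in\bB(X)$ for every nonempty $I\subseteq E$ and
every $s\ge1$.
\end{lemma}

\begin{proof}
The Koszul complex of the generating sections of $\cB_I^{-1}$ resolves
this sheaf, with $\Lambda^{a+1}k^I\otimes\cB_I^a$ in degree $a$. Thus
$\cB_I^{-1}\in\bB(X)$, and hence $\cB_I^{-s}\in\bB(X)$.

We argue by induction on $|I|$, the case $|I|=1$ being trivial. On each
chart, the sheaves $\cO_Xx_j^{-s}$, $j\in I$, are totally ordered by
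inclusion. Their intersections are the $\cA_J^s$, and their sum is
$\cB_I^{-s}$. So their inclusion--exclusion complex
$$
0\to\cA_I^s\to\bigoplus_{J\subset I,\,|J|=|I|-1}\cA_J^s\to\cdots\to
\bigoplus_{J\subset I,\,|J|=1}\cA_J^s\to\cB_I^{-s}\to0
$$
is exact. It presents $\cA_I^s[\,|I|-1\,]$ as an iterated extension of
$\cB_I^{-s}$ and of the objects $\cA_J^s[\,|J|\,]$, where
$\emptyset\ne J\subsetneq I$. All of these lie in $\bB(X)$.
\end{proof}

The arrangement is {\it totally formal} if $V_\bullet$ has a finite
projective resolution whose $i$--th term is a direct sum of diagrams
$P_F$ with $\rk F=i+1$. This amounts to the higher formality conditions
of Brandt and Terao \cite{BT94}, imposed at every flat; the name is
taken from \cite{Di23}. For instance, all linear relations among the
$\ell_j$ must be generated by those supported on flats of rank two.

The next result is due to Brandt and Terao. We include a proof valid
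over any field, based on Yuzvinsky's lattice cohomology \cite{Yu91}.

\begin{lemma}\label{free}
Every free arrangement is totally formal.
\end{lemma}

\begin{proof}
The occurrences of $P_F$ in the minimal resolution of $V_\bullet$ depend
only on the forms $\ell_j$, $j\in F$, and these define a free
arrangement again (\cite{OT92}, Theorem 4.37). So it suffices to show
that $P_E$ occurs only in degree $r-1$; here we allow $r=1$.

On the poset of all flats, consider the diagram $N_F=V/V_F$. In view of
the exact sequence $0\to V_\bullet\to V\otimes P_\emptyset\to N\to0$, we
have to show that $P_E$ occurs only in degree $r$ in the minimal
resolution of $N$. Its multiplicity in degree $i$ is the dimension of
the $i$--th cohomology of the complex
$$
0\to N_E^*\to\bigoplus_{F_0}N_{F_0}^*\to
\bigoplus_{F_0\subsetneq F_1}N_{F_0}^*\to\cdots\to
\bigoplus_{F_0\subsetneq\cdots\subsetneq F_{r-1}}N_{F_0}^*\to0.\leqno(6)
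$$
Here the sums run over chains of proper flats, and the terms lie in
degrees $0,\ldots,r$. Indeed, (6) is an exact functor of $N$; it is
acyclic for $N=P_F$ with $F\ne E$, and it reduces to $k$ for $N=P_E$.

For a flat $F$, put
$$
\Der_F=\{\theta\in\Sym V\otimes L~\vert~
\theta(\ell_j)\in\ell_j\Sym V\text{ for all }j\in F\}.
$$
This graded module is free by [loc.cit.], and its subspace of constant
vector fields is $N_F^*$. So (6) is a homogeneous component of the
analogous complex $C$ formed with the $\Der_F$.

Localize $C$ at a prime ideal $\mathfrak p$ other than the irrelevant
one. Then $G=\{j~\vert~\ell_j\in\mathfrak p\}$ is a proper flat, and
$(\Der_F)_{\mathfrak p}=(\Der_{F\cap G})_{\mathfrak p}$ for all $F$.
The map $F\mapsto F\cap G$, from proper flats to subflats of $G$, is
homotopy cofinal: for each flat $H\subseteq G$, the proper flats $F$
with $F\cap G\supseteq H$ have the least element $H$. Its target has the
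greatest element $G$. Thus the part of $C_{\mathfrak p}$ indexed by
chains is a resolution of
$(\Der_G)_{\mathfrak p}=(\Der_E)_{\mathfrak p}$, that is,
$C_{\mathfrak p}$ is exact.

So $C$ is a complex of length $r$ of free modules over a polynomial ring
in $r$ variables, with cohomology of finite length. By the acyclicity
lemma of Peskine and Szpiro \cite{PS73}, it is exact in degrees $<r$.
The same then holds for (6).
\end{proof}

\begin{lemma}\label{mixed}
If the arrangement is totally formal, then every $\cS^\vee$--product on
$W$ lies in $\bB(W)$.
\end{lemma}

\begin{proof}
Let $F$ be a nonempty flat, and let $I\subseteq F$ index a basis of
$V_F$. Then $\cA_F=\cA_I$ on $W$, since their inverses are generated by
the same space of linear forms. Hence Lemma \ref{exchange} gives
$$
\cA_F^s[i]\in\bB(W)\quad\text{for all } s\ge1
\text{ and } i\ge\rk F-1.\leqno(7)
$$
By (4) and Lemma \ref{exact}, the bundle $\cS^\vee|_W$ has a finite left
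resolution whose $i$--th term is a direct sum of sheaves $\cA_F$ with
$\rk F=i+1$. This shows that $\cS^\vee\in\bB(W)$.

It remains to treat exterior powers. Filter the resolution by its naive
truncations. The associated graded complex is
$\bigoplus_a\cA_{F_a}[i_a]$ with zero differential, where
$i_a=\rk F_a-1$. Pass to simplicial bundles and apply $\Lambda^p$
termwise. We obtain a filtered simplicial resolution of
$\Lambda^p\cS^\vee$, with associated graded object
$$
\bigoplus_{\sum s_a=p}~\bigotimes_a
\left(\cA_{F_a}^{s_a}\otimes_k\Lambda^{s_a}Z(i_a)\right).
$$
Here $Z(i)$ denotes the simplicial vector space corresponding to $k[i]$.
It vanishes in simplicial degrees $<i$, and so does $\Lambda^sZ(i)$ for
$s\ge1$. Therefore each factor with $s_a\ge1$ is quasi--isomorphic to a
finite direct sum of objects $\cA_{F_a}^{s_a}[i]$ with $i\ge i_a$. By
(7) and the Eilenberg--Zilber theorem, it follows that
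$\Lambda^p\cS^\vee\in\bB(W)$. Finally, $\bB(W)$ is closed under tensor
products.
\end{proof}

\section{Proof of Theorem \ref{criterion}}

We exhibit a family of modules which is closed under syzygies, up to
filtrations. This is in the spirit of the Koszul filtrations of
\cite{CTV01}.

Call a bundle {\it admissible} if it is given in the form
$\cF=\cG\otimes\Lambda^q\cQ$, where $\cG$ is an $\cS^\vee$--product and
$q\ge0$; zeroth exterior powers are omitted from the list of factors.
Each factor is a quotient of an exterior power of $\cO_Y^E$. The
products of the resulting sections span a subspace
$T(\cF)\subseteq H^0(Y,\cF)$. Put
$$
M(\cF)=\bigoplus_{m\ge0}H^0(Y,\cF\otimes\cL^m),\qquad
M^\circ(\cF)=R\cdot T(\cF)\subseteq M(\cF).
$$

By (a) and induction on the number of factors, $T(\cG)=H^0(Y,\cG)$ for
every $\cS^\vee$--product $\cG$. In particular, $R$ is generated in
degree one, and its irrelevant ideal is $M^\circ(\cL)(-1)$. Moreover,
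(b) applied to $\cG\otimes\cL^{m-1}$ shows that the map
$$
\Lambda^qk^E\otimes H^0(Y,\cG\otimes\cL^m)\to
H^0(Y,\cG\otimes\Lambda^q\cQ\otimes\cL^m)
$$
is surjective for $m\ge1$. Hence, for every admissible $\cF$,
$$
M^\circ(\cF)_m=M(\cF)_m\quad\text{for all } m\ge1.\leqno(8)
$$

We now prove by induction on $i$ that
$$
t_i(k)\le i\quad\text{and}\quad t_i(M^\circ(\cF))\le i
\quad\text{for all admissible }\cF.\leqno(9)
$$
This is clear for $i=0$. Let $i\ge1$, and assume (9) for $i-1$. Then
$$
t_i(k)=t_{i-1}(M^\circ(\cL))+1\le i.
$$
Note also that if $M^\circ(\cF)\subseteq N\subseteq M(\cF)$ is a graded
submodule, then $N/M^\circ(\cF)$ is a sum of copies of $k$ in degree
zero, by (8). So (1) yields
$$
t_{i-1}(N)\le i-1.\leqno(10)
$$

To bound $t_i(M^\circ(\cF))$, we use a second induction, on the number
of factors of $\cF$. If there are none, then $M^\circ(\cF)=R$.
Otherwise, write $\cF=\cG\otimes\Lambda^s\cV$, where $s\ge1$, $\cG$ is
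an $\cS^\vee$--product with fewer factors, and $\cV$ is $\cQ$ or
$\cS^\vee$. Let $\cU$ be the kernel of $\cO_Y^E\to\cV$, and $\cK$ that
of $\Lambda^s\cO_Y^E\to\Lambda^s\cV$. Consider the exact sequence
$$
0\to K\to M^\circ(\cG)\otimes\Lambda^sk^E\to M^\circ(\cF)\to0.
$$
By (1) and the second induction, it suffices to show that
$t_{i-1}(K)\le i$. Now $K/K_{\ge1}$ is a sum of copies of $k$ in degree
zero, and (8) gives
$$
K_{\ge1}=M(\cG\otimes\cK\otimes\cL)(-1),
$$
where $M(-)$ is defined by the same formula for any bundle. So we are
reduced to the inequality
$$
t_{i-1}(M(\cG\otimes\cK\otimes\cL))\le i-1.\leqno(11)
$$

Filter $\cK$ by the images $\cK^j$ of
$\Lambda^j\cU\otimes\Lambda^{s-j}\cO_Y^E$, where $1\le j\le s$. Then
$\cK^j/\cK^{j+1}\cong\Lambda^j\cU\otimes\Lambda^{s-j}\cV$. Hence
$\cG\otimes\cK\otimes\cL$ is filtered, with quotients
$$
\cF_j=\cG\otimes(\Lambda^j\cU\otimes\cL)\otimes\Lambda^{s-j}\cV.
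$$
By (2), a nonzero $\cF_j$ is
$$
\cG\otimes\Lambda^{r-j}\cS^\vee\otimes\Lambda^{s-j}\cQ
\quad\text{or}\quad
\cG\otimes\Lambda^{c-j}\cQ\otimes\Lambda^{s-j}\cS^\vee,
$$
according as $\cV=\cQ$ or $\cV=\cS^\vee$. In both cases it is
admissible.

Thus $M(\cG\otimes\cK\otimes\cL)$ has a finite filtration whose
quotients are submodules $N_j\subseteq M(\cF_j)$. Every section in
$T(\cF_j)$ comes from a section of
$\cG\otimes(\Lambda^j\cU\otimes\cL)\otimes\Lambda^{s-j}\cO_Y^E$, and
hence lifts to $\cG\otimes\cK^j\otimes\cL$. So $N_j$ contains
$M^\circ(\cF_j)$. Now (11) follows from (10) and (1). This completes the
proof of (9), and of the theorem.

\section{Proof of Theorem \ref{koszul}}

We check the hypotheses of Theorem \ref{criterion} for $Y=W$. Let $\cG$
be an $\cS^\vee$--product and $q\ge1$. By Lemma \ref{classes}, we have
$\cG\otimes\cK'_q[1]\in\bA^+(W)$. So (a) holds for every arrangement, by
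Lemma \ref{vanishing}.

If the arrangement is totally formal, then
$\cG\otimes\cK_q[1]\in\bB^+(W)$ by Lemmas \ref{classes} and \ref{mixed}.
So (b) holds too, by Lemma \ref{vanishing}. Together with Lemma
\ref{free}, this proves the theorem in the first case.

\smallskip

Assume now that $\dim W\le3$ and that $k$ has characteristic zero. By
(3), condition (b) will follow from
$$
H^i(W,\cG\otimes\Gamma^l\cS\otimes\cL)=0
\quad\text{for all } i\ge l\ge1.\leqno(12)
$$
For $l=1$, the bundle in (12) is an $\cS^\vee$--product by (2), and
Lemma \ref{vanishing} applies. Let $l\ge2$. Since $\cG\in\bA(W)$, it
suffices to show that
$$
H^i(W,\cA_{I_1}\otimes\cdots\otimes\cA_{I_s}\otimes
\Gamma^l\cS\otimes\cL)=0\quad\text{for all } i\ge s+l.\leqno(13)
$$
For $s=0$, this follows from Lemmas \ref{classes} and \ref{vanishing}.
For dimension reasons, the only other case is $s=1$, $l=2$ and
$i=\dim W=3$. By Serre duality and the inclusion
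$\cA_I^{-1}\subseteq\cA_E^{-1}$, we are reduced to proving that
$$
H^0(W,\Sym^2\cS^\vee\otimes\cA_E^{-1}(-D))=0.\leqno(14)
$$

Recall that $\cS^\vee$ is generated by the $\ell_j\otimes x_j^{-1}$, and
note that $\cA_E^{-1}$ is the pull--back of $\cO(1)$ under the
birational morphism $W\to\mP(L)$. So a section in (14) is a rational map
$f$ from $L$ to $\Sym^2V$, homogeneous of degree $-1$ and regular away
from the hyperplanes $H_j=(x_j=0)$. At the generic point of $H_j$, it
has the form
$$
f=a\,\ell_j^2/x_j+\ell_j\,b+x_j\,g,\leqno(15)
$$
where $a$, $b$, $g$ are regular, with values in $k$, $V$, $\Sym^2V$. In
particular, $P=f\prod_{h\in E}x_h$ is a polynomial map, and
$(x_jf)|_{H_j}=c_j\ell_j^2$ for a rational function $c_j$ of degree zero
on $H_j$.

We claim that $c_j$ is constant. Its poles can only lie along the
subspaces $H_F=\bigcap_{h\in F}H_h$, where $F$ is a flat of rank two
containing $j$. Let $\nu$ be the valuation given by the multiplicity
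along $H_F$. Its center on $W$ lies in $D$, so that a local equation of
$D$ has value $\ge1$. The generators of $\cS^\vee$ have value $\ge-1$,
and those of $\cA_E^{-1}$ have value $\ge0$. Thus $\nu(f)\ge-1$, that
is, $\nu(P)\ge|F|-1$. On $H_j$, the product $\prod_{h\ne j}x_h$ vanishes
along $H_F$ to order exactly $|F|-1$. So $c_j$ has no pole along $H_F$,
and the claim follows.

The map $f-\sum_jc_j\ell_j^2/x_j$ is now regular on $L$ and has degree
$-1$. Therefore
$$
f=\sum_{j\in E}c_j\,\ell_j^2/x_j.
$$
Fix $j$, and denote reduction modulo $\ell_j$ by a bar. By (15), we have
$$
\sum_{h\ne j}c_h\,\bar\ell_h^{\,2}/x_h=0\quad\text{on } H_j.
$$
Let $F$ be a flat of rank two containing $j$, and choose
$h_0\in F\setminus\{j\}$. For $h\in F\setminus\{j\}$, write
$\bar\ell_h=\lambda_h\bar\ell_{h_0}$; then $x_h=\lambda_hx_{h_0}$ on
$H_j$. So $F$ contributes
$(\sum c_h\lambda_h)\,\bar\ell_{h_0}^{\,2}/x_{h_0}$ to the above sum.
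Distinct flats give distinct poles, and hence $\sum c_h\lambda_h=0$. In
other words, the vector $v_F=\sum_{h\in F}c_h\ell_h$ is a multiple of
$\ell_j$. This holds for every $j\in F$, so that $v_F=0$.

Let $n_j$ be the number of flats of rank two containing $j$; then
$n_j\ge2$. Summing $v_F$ over these flats, we obtain
$$
\sum_{h\in E}c_h\ell_h=-(n_j-1)\,c_j\,\ell_j.
$$
The left--hand side is thus a multiple of every $\ell_j$, so it
vanishes. Since $k$ has characteristic zero, all the $c_j$ vanish. This
proves (14), and the theorem.

\medskip

\noindent
{\bf Remark 1.} For a totally formal arrangement, Lemmas \ref{classes},
\ref{vanishing} and \ref{mixed} give a stronger vanishing statement than
the one used above. In any characteristic,
$$
H^i\Big(W,~\bigotimes_a\Lambda^{p_a}\cS^\vee\otimes
\bigotimes_b\Lambda^{q_b}\cQ\otimes\omega_W(D)\Big)=0
\quad\text{for all } i>0,
$$
with no restriction on the number of factors of either kind.

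\medskip

\noindent
{\bf Remark 2.} For an arbitrary arrangement, the above argument shows
that $R$ is Koszul as soon as (12) holds for all $l\ge2$ and all
$\cS^\vee$--products $\cG$. We do not know whether this is always the
case in characteristic zero. Our proof of (14) does use that hypothesis:
for the arrangement of all hyperplanes over the field with two elements,
the equations $v_F=0$ have the solution $c_j=1$. That arrangement is
free, so it falls under the first case of Theorem \ref{koszul}.

\end{document}
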